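\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lt}{\lvert\log\tau\rvert}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Overhanging solitary water waves from a scalar integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\'avila, del Pino, Musso and Wheeler on
solitary gravity waves with constant vorticity in which a disk of fluid is
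attached to a strip through a thin neck. In conformal variables the problem is
one equation for a continuous function on the line. We solve it by a contraction
in the supremum norm, starting from an explicit rational function. The neck needs
no linear theory of its own, and its width is found from a balance of forces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
We consider two-dimensional solitary gravity waves with constant vorticity
$\omega$, viewed in a frame that moves with the wave. The fluid occupies a domain
$\Omega\subset\R^2$ between the flat bed $\mathcal B=\{x_2=-1\}$ and a free surface
$\mathcal S$, and its velocity is $(\partial_{x_2}\Psi,-\partial_{x_1}\Psi)$. In
units where the depth and the surface speed at infinity both equal $1$, the steady
Euler equations reduce to
\begin{equation}\label{problem}
\left\{
\begin{aligned}
-\Delta\Psi&=\omega&&\text{in }\Omega,\\
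\Psi&=0&&\text{on }\mathcal S,\\
\tfrac12|\nabla\Psi|^2+gx_2&=\tfrac12&&\text{on }\mathcal S,\\
\Psi&=\beta&&\text{on }\mathcal B,\\
\Psi(x)-\Psi^S(x_2)&\to0&&\text{as }x_1\to\pm\infty .
\end{aligned}
\right.
\end{equation}
Here $g>0$ measures gravity,
\[
\beta=1-\tfrac12\omega,\qquad \Psi^S(x_2)=-x_2-\tfrac12\omega x_2^2,
\]
and $\Omega$ must be asymptotic to the strip $\Omega^S=\{-1<x_2<0\}$. The wave is
\emph{overhanging} if $\mathcal S$ is not a graph over the bed.

\subsection{Historical discussion}
Computations by Teles da Silva and Peregrine \cite{TP} and by Vanden-Broeck
\cite{VB} indicated that, for $\omega>0$ and $g\to0$, there are waves that approach
a rigidly rotating disk resting on a shear flow. Global bifurcation theory in
conformal variables \cite{CSV,HaW} produces large waves that are allowed to
overhang, but it does not by itself decide whether they do. Overhanging periodic
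waves were obtained by Hur and Wheeler \cite{HuW}, who perturbed explicit solutions
without gravity, and recently by Cadiot and Haziot \cite{CH}, who followed a global
branch with computer assistance.

The solitary waves with a thin neck were constructed by D\'avila, del Pino, Musso
and Wheeler \cite{DDMW}, with a gluing method modeled on the theory of constant
mean curvature surfaces. To our knowledge theirs is the only earlier proof. The
same paper produces periodic solutions of Serrin's problem near a chain of disks,
and solutions of that type have since been expressed in elliptic functions by
Cerezo, Fern\'andez and Mira \cite{CFM}. That problem has no gravity, and we do not
discuss it here.

\subsection{Statement of the main result}
Let $\omega R=2$ and
\[
\Omega^D=B_R\big((0,R)\big),\qquad
\Psi^D(x)=\tfrac\omega4\big(R^2-|x-(0,R)|^2\big)=x_2-\tfrac\omega4|x|^2 .
\]
The limiting configuration is $\Omega_*=\Omega^S\cup\Omega^D$, with $\Psi_*=\Psi^S$
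in the strip and $\Psi_*=\Psi^D$ in the disk. The neck is described by the
``hairpin'' of Hauswirth, H\'elein and Pacard \cite{HHP},
\[
\Omega^H=F\big(\{w\in\C:\lvert\Re w\rvert<\tfrac\pi2\}\big),\qquad
F(w)=w+\sin w,\qquad \psi^H(F(w))=\Re\cos w .
\]
In statements about convergence, stream functions are extended by zero outside the
closures of their domains. We say that closed sets $A_g$ converge \emph{locally}
to $A$ if $\dist(\cdot,A_g)\to\dist(\cdot,A)$ uniformly on compact sets.

\begin{theorem}[\cite{DDMW}, Theorem 1.1]\label{thm}
Let $0<\omega<1$ and $\omega R=2$. For every sufficiently small $g>0$, problem
\eqref{problem} has a smooth solution $(\Omega_g,\Psi_g)$, even in $x_1$, with the
following behavior as $g\to0$.
\begin{itemize}
\item[(i)] $\overline{\Omega_g}\to\overline{\Omega_*}$ and
$\partial\Omega_g\to\partial\Omega_*$ in the Hausdorff distance, and
$\Psi_g\to\Psi_*$ uniformly.
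\item[(ii)] There are $\varepsilon=R^2g\,(1+o(1))$ and $d=o(1)$ such that the closure
and the boundary of $\varepsilon^{-1}(\Omega_g-(0,d))$ converge locally to those of
$\Omega^H$, and
\[
\varepsilon^{-1}\Psi_g\big((0,d)+\varepsilon y\big)\to\psi^H(y)
\quad\text{uniformly on compact sets.}
\]
\end{itemize}
\end{theorem}

By (i) the waves are overhanging. Outside any ball $B_\delta(0)$ the convergence in
(i) holds with all derivatives; see Remark~\ref{rem:smooth}. The point $(0,d)$ is
the center of the neck. It is not displayed in the statement in \cite{DDMW},
because there the coordinates are shifted vertically so that the neck sits at the
origin; the shift is called $d^S$ in that paper.

\subsection{Comparison with the gluing construction}
In \cite{DDMW} the strip, the disk and the hairpin are corrected and then joined
with cut-off functions. A Robin problem is solved in H\"older spaces, with suitable
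weights, on a modification of each piece, and the three problems are coupled into a
system. We avoid these steps by writing $\Omega$ as the image of a strip under a
conformal map $z$. Bernoulli's condition becomes
\[
|z'|\sqrt{1-2g\Im z}=\beta+\omega K(|z'|^2)
\]
on the top of the strip, where $K$ is a positive smoothing operator. We take
$\log|z'|$ as the unknown, and this has three consequences.

First, the single rational function $z'=(1+p)^2$, with $p$ a simple pole, already
describes all three pieces. Second, no derivatives are lost, so we can work in the
supremum norm. Third, $K$ hardly sees the neck, where the equation simply
prescribes $|z'|$. The hairpin therefore contributes only the identity to the
linearization. What remains is an operator of norm $\omega<1$ for the strip and an
explicit Fourier multiplier for the disk.

From \cite{DDMW} we keep the three model solutions, the use of $g$ to remove the
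cokernel on the disk, and the final appeal to the intermediate value theorem. We
use none of the results of that paper. The conformal strip formulation for constant
vorticity is due to Constantin and V\u arv\u aruc\u a \cite{CV}. Taking $\log z'$ as
the unknown goes back to Levi-Civita, and prescribing $|z'|$ on the boundary is the
subject of Beurling's paper \cite{Be}. A related conformal formulation of Serrin's
problem appears in work of Zhang \cite{Zh}. Our ansatz has the squared form of
Crapper's waves \cite{Cr}. The relation between our strip and disk coordinates is
the one used to open nodes, as in Traizet's construction of hollow vortices
\cite{Tr}; see \cite{CWW} for another conformal desingularization. The balance of
forces in Section~\ref{sec:force} is the analogue of the flux formula for constant
mean curvature surfaces \cite{KKS}.

\subsection{Outline of the paper}
Section~\ref{sec:approx} introduces the approximate conformal map, and
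Section~\ref{sec:setup} derives the integral equation. In Section~\ref{sec:error} we
estimate the error and the nonlinear terms, and in Section~\ref{sec:linear} we
invert the linear part. Theorem~\ref{thm} is proved in Section~\ref{sec:proof}.

Throughout, $\R^2$ is identified with $\C$, and $\|\cdot\|$ is the supremum norm.
Constants, including those in $O(\cdot)$, depend only on $\omega$ unless indicated.

\section{Approximate solution}\label{sec:approx}

The conformal variable $\zeta=s+it$ ranges over the strip $\Sigma=\{-1<t<0\}$, which
we regard as a subset of the half-plane $\HH=\{t<0\}$. The small parameter of the
construction is $\tau>0$, and $g$ is treated as an unknown. Set
\[
\varepsilon=2\tau,\qquad \sigma=\frac{\tau^2}{2R}=\frac{\omega\tau^2}{4},\qquad
p(\zeta)=\frac{-i\tau}{\zeta-i\sigma},\qquad m=1+|p|^2 .
\]
In $\overline\HH$ we have
\begin{equation}\label{p}
|p|\le\frac{\tau}{\sigma+|t|}\le\frac{2R}{\tau},\qquad
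\Re p=\frac{\sigma+|t|}{\tau}\,|p|^2\ge\frac{\omega\tau}{4}|p|^2,
\end{equation}
with equality in the last step when $t=0$. The first bound gives, uniformly in $s$,
\begin{equation}\label{integrals}
\int_{-1}^0|p|\,dt\le C\tau\lt,\qquad \int_{-1}^0m\,dt\le C,\qquad
\int_{-1}^0m\,\big(1+\bigl|\log|t|\bigr|\big)\,dt\le C\lt .
\end{equation}

Our model for $z'$ is $(1+p)^2$. Where $|p|\ll1$ it is close to $1$, and this gives
the strip. Where $|p|\gg1$ it is comparable to $p^2=Z'$, where
\[
Z(\zeta)=i\tau p=\frac{\tau^2}{\zeta-i\sigma}
\]
is a M\"obius map of $\HH$ onto $\Omega^D$, with $Z(0)=2Ri$ and $Z(\infty)=0$. This
gives the disk. For the neck we use the coordinate $w=w_1+iw_2$ defined by
$p=e^{-iw}$ and $|w_1|<\pi/2$. Then
\begin{equation}\label{w}
s=\tau e^{-w_2}\sin w_1,\qquad t=\sigma-\tau e^{-w_2}\cos w_1,\qquad
(1+p)^2\,\frac{d\zeta}{dw}=\varepsilon(1+\cos w)=\varepsilon F'(w),
\end{equation}
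so in this coordinate the model is exactly the rescaled hairpin map. Likewise,
since $\Im Z-t=\tau\Re(p+1/p)-\sigma$, the sum of the stream functions of the strip
and the disk is
\begin{equation}\label{psi0}
\psi_0:=\Psi^S(t)+\Psi^D(Z)
=\varepsilon\Re\cos w-\sigma-\tfrac\omega2t^2-\tfrac\omega4|Z|^2 .
\end{equation}

To keep the bed flat we add the mirror image of $p$, and define
\[
f=(1+p+p^*)^2,\qquad p^*(\zeta)=\frac{i\tau}{\zeta+i(2+\sigma)} .
\]
We have $p^*=\bar p$ on $t=-1$, so $f$ is real there. Also
$f(-\bar\zeta)=\overline{f(\zeta)}$. In $\overline\Sigma$ we have $\Re p^*>0$ and
$|p^*|\le\min(\tau,|p|)$, and $m\le|1+p|^2\le2m$. Hence $1\le|f|\le Cm$ and
\begin{equation}\label{f}
f=(1+p)^2(1+O(\tau)),\qquad f=1+p^2+O(|p|),\qquad
|f|^2=1+|p|^4+O(|p|+|p|^3).
\end{equation}
Since $|1+p|^2=m+2\Re p$, the equality case of \eqref{p} gives
\begin{equation}\label{ftop}
|f|=m\,(1+O(\tau))\qquad\text{on }t=0 .
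\end{equation}

\section{Setting up the problem}\label{sec:setup}

In this section we reduce \eqref{problem} to the equation \eqref{main} below. We
need three linear operators and some classical estimates for them. All H\"older
norms are uniform norms over the whole domain.

\subsection{The Green operator of the strip}
For bounded measurable $h$ on $\Sigma$, let $Gh$ be the bounded solution of
$-\Delta v=h$ in $\Sigma$ with $v=0$ on $\partial\Sigma$, and let
$Kh=-\partial_tGh|_{t=0}$. By the maximum principle, $K$ preserves positivity. Since
$G1=-t(1+t)/2$,
\[
K1=\tfrac12,\qquad \Psi^S(t)=-\beta t+\omega\,G1 .
\]
The Green function of $\Sigma$ decays exponentially. Thus the local $W^{2,3}$
estimate and Morrey's inequality \cite[Chapters 7 and 9]{GT} give
\begin{equation}\label{G}
\|Gh\|_{C^{1,1/3}(\overline\Sigma)}\le
C\sup_{\xi\in\R}\|h\|_{L^3(\Sigma\cap\{|s-\xi|<1\})} .
\end{equation}
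They also show that $Gh$ and $\nabla Gh$ tend to zero as $|s|\to\infty$, if
$h(s+it)$ does so for each $t$. By the Schauder estimates \cite[Chapter 6]{GT}, $G$
maps $C^{k,1/3}(\overline\Sigma)$ into $C^{k+2,1/3}(\overline\Sigma)$.

\subsection{The Green operator of the disk}
For bounded measurable $h$ on $\HH$, solve $-\Delta v=h\circ Z^{-1}$ in $\Omega^D$
with $v=0$ on $\partial\Omega^D$. Set $G_Dh=v\circ Z$ and
$K_Dh=-(\partial_\nu v)\circ Z$, where $\nu$ is the outer normal. As $|Z'|=|p|^2$,
\[
-\Delta G_Dh=|p|^4h\ \text{ in }\HH,\qquad
-\partial_tG_Dh=|p|^2K_Dh\ \text{ on }t=0 .
\]
In particular $\omega G_D1=\Psi^D(Z)$ and $\omega K_D1=1$. The $W^{2,3}$ estimate in
the disk gives $\|\nabla v\|\le C\|h\circ Z^{-1}\|_{L^3(\Omega^D)}$. Since $v(0)=0$,
it follows that
\begin{equation}\label{GD}
|Z|^{-1}|G_Dh|+|p|^{-2}|\nabla G_Dh|\le C\|h\circ Z^{-1}\|_{L^3(\Omega^D)}\le C\|h\| .
\end{equation}

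\subsection{The holomorphic extension}
Let $X$ be the Banach space of even continuous functions $u\colon\R\to\R$ that
vanish at infinity, with the supremum norm. To $u\in X$ we associate the holomorphic
function
\[
U(\zeta)=\frac12\int_\R\frac{u(\xi)\,d\xi}{\cosh\frac\pi2(\zeta+i-\xi)},
\qquad -1\le t<0 .
\]
This is the Schwarz integral of the strip: $U$ is real on $t=-1$, and $\Re U$
extends continuously to $t=0$ with boundary values $u$. Moreover
$U(-\bar\zeta)=\overline{U(\zeta)}$, and $U(s+it)\to0$ as $|s|\to\infty$ for each
$t<0$. For fixed $t$, the real part of the kernel is a probability density, while
$|\cosh\frac\pi2(\zeta+i)|^2=\sinh^2\frac{\pi s}2+\sin^2\frac{\pi t}2$. Therefore
\begin{equation}\label{U}
\lvert\Re U\rvert\le\|u\|,\qquad
\|\Re U\|_{L^3(\Sigma)}\le\|u\|_{L^3(\R)},\qquad
|U|\le C\big(1+\bigl|\log|t|\bigr|\big)\|u\| .
\end{equation}
Finally, Privalov's theorem on conjugate functions \cite[Chapter III, \S13]{Zy}, or
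the Schauder estimates, give
\begin{equation}\label{privalov}
\|U\|_{C^{k,1/3}(\overline\Sigma)}\le C_k\|u\|_{C^{k,1/3}(\R)},\qquad k\ge0 .
\end{equation}

\subsection{The equation}
Given $u\in X$, define on $\overline\Sigma$
\begin{equation}\label{ansatz}
z(\zeta)=-i+\int_{-i}^\zeta fe^U,\qquad \psi=-\beta t+\omega\,G(|z'|^2).
\end{equation}
The map $z$ is Lipschitz, $z(-\bar\zeta)=-\overline{z(\zeta)}$, and $\Im z=-1$ on
$t=-1$. The height of the surface is
\begin{equation}\label{H}
H_u(s):=\Im z(s)=-1+\int_{-1}^0\Re(fe^U)(s+it)\,dt,
\end{equation}
and $H_u\in X$ by dominated convergence. The equation to be solved for
$(u,g)\in X\times\R$ is
\begin{equation}\label{main}
|f|\,e^u\sqrt{1-2gH_u}=\beta+\omega K\big(|f|^2e^{2\Re U}\big)\qquad\text{on }\R .
\end{equation}

\begin{proposition}\label{prop:reduction}
Suppose that $(u,g)$ solves \eqref{main}, with $\|u\|+|g|\le1$ and
$\|gH_u\|\le\frac14$. Then $z$ and $\psi$ are smooth on $\overline\Sigma$, and
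\begin{equation}\label{crude}
\|U\|_{C^{0,1/3}(\overline\Sigma)}\le C\tau^{-4}.
\end{equation}
If $z$ is injective on $\overline\Sigma$, then $\Omega=z(\Sigma)$ and
$\Psi=\psi\circ z^{-1}$ solve \eqref{problem} and are even in $x_1$.
\end{proposition}

\begin{proof}
Write \eqref{main} as
\[
u=\log\big(\beta+\omega K(|z'|^2)\big)-\log|f|-\tfrac12\log(1-2gH_u).
\]
By \eqref{p} and \eqref{U}, $|z'|\le C\tau^{-2}$. The argument of the first logarithm
is at least $\beta>\frac12$, and its $C^{0,1/3}$ norm is $O(\tau^{-4})$ by \eqref{G}.
The other two terms have Lipschitz constants $O(\tau^{-4})$, because
$|f'|\le C\tau^{-4}$. So \eqref{crude} follows from \eqref{privalov}. Next, if
$u\in C^{k,1/3}$ then $z'\in C^{k,1/3}$, so that $K(|z'|^2)$ and $H_u$ lie in
$C^{k+1,1/3}$, and hence so does $u$. This proves smoothness.

Since $U$ is uniformly continuous, $z'\to1$ uniformly as $|s|\to\infty$.
Consequently, as $s\to\pm\infty$,
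\[
\Re z\to\pm\infty,\qquad \Im z-t\to0,\qquad
\psi-\Psi^S(t)=\omega\,G(|z'|^2-1)\to0 .
\]
In particular $z$ is proper, and $z'\ne0$. If $z$ is injective, it is thus a
diffeomorphism of $\overline\Sigma$ onto $\overline\Omega$. It takes $t=-1$ onto
$\mathcal B$ and $t=0$ onto a curve $\mathcal S$, with $\Omega$ lying above
$\mathcal B$. The conditions at infinity have just been checked. The equation
$-\Delta\Psi=\omega$ and the two Dirichlet conditions hold by \eqref{ansatz}. On
$\mathcal S$ we have $|\nabla\Psi|=-\partial_t\psi/|z'|=\sqrt{1-2gx_2}$ by
\eqref{main}. Evenness follows from the symmetry of $z$.
\end{proof}

\section{Estimate of the error}\label{sec:error}

We write \eqref{main} as $\cN(u,g)=0$, where
\[
\cN(u,g)=\frac1m\Big(|f|\,e^u\sqrt{1-2gH_u}-\beta
-\omega K\big(|f|^2e^{2\Re U}\big)\Big).
\]
On the line $t=0$ define
\[
\theta_S=\frac1m,\qquad \theta_D=\frac{|p|^2}{m},\qquad H_D=\Im Z,
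\]
so that $\theta_S+\theta_D=1$. Let $Pu$ be the bounded harmonic extension of $u$ to
$\HH$, and set
\[
T_Su=2\omega K(\Re U),\qquad T_Du=2\omega K_D(Pu).
\]
The main part of $\cN$ is the linear map $L\colon X\times\R\to X$ given by
\[
L(u,g)=u-\theta_S\,T_Su-\theta_D\,(T_Du+gH_D).
\]
We give $X\times\R$ the norm $\|u\|+|g|$.

\begin{proposition}\label{prop:error}
For small $\tau$, the map $\cN$ takes the ball $B=\{\|u\|+|g|\le\sqrt\tau\}$ into $X$,
and $\|H_u\|\le C$ on $B$. Moreover $\|\cN(0,0)\|\le C\tau^{2/3}$, and $\cN-L$ has
Lipschitz constant at most $C\sqrt\tau\,\lt$ on $B$.
\end{proposition}

The proof rests on the following lemma, which says that the Green operator splits
into a strip part and a disk part.

\begin{lemma}\label{lem:split}
Let $h,h_S$ be bounded on $\Sigma$, and let $|h_D|\le M$ on $\HH$. Assume that
\[
\big|h-h_S-|p|^4h_D\big|\le M\big(|p|+|p|^3\big)\qquad\text{in }\Sigma .
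\]
Then
\[
\big|\nabla(Gh-Gh_S-G_Dh_D)\big|\le CM\tau^{2/3}m\qquad\text{in }\overline\Sigma .
\]
In particular, $m^{-1}Kh=\theta_SKh_S+\theta_DK_Dh_D+O(M\tau^{2/3})$ on $\R$.
\end{lemma}

\begin{proof}
We first show that, for every bounded $k$ on $\HH$,
\begin{equation}\label{compare}
\big|\nabla\big(G(|p|^4k)-G_Dk\big)\big|\le C\tau^2\|k\|
\qquad\text{in }\overline\Sigma .
\end{equation}
Let $v=G_Dk$. Fix a smooth function $\chi(t)$ equal to $1$ for $t\ge-\frac13$ and to
$0$ for $t\le-\frac23$. Then
\[
G(|p|^4k)-\chi v=G\big((1-\chi)|p|^4k+2\chi'\partial_tv+\chi''v\big).
\]
Where $t\le-\frac13$ we have $|p|\le3\tau$ and $|Z|\le3\tau^2$, so $v$ and $\nabla v$
are $O(\tau^2\|k\|)$ there by \eqref{GD}. Now \eqref{compare} follows from \eqref{G}.

Next write $h-h_S-|p|^4h_D=k_1+|p|^4k_2$, where $k_1$ vanishes outside
$\Sigma\cap\{|p|\le1\}$ and $k_2$ vanishes outside $\Sigma\cap\{|p|>1\}$. Then
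\[
|k_1|\le\frac{2M\tau}{|\zeta-i\sigma|}\,\mathbf 1_{\{|\zeta-i\sigma|\ge\tau\}},
\qquad
|k_2|\le\frac{2M\tau}{|Z|}\,\mathbf 1_{\{|Z|>\tau\}} .
\]
Since $\int_{|x|>\tau}\tau^3|x|^{-3}\,dx=2\pi\tau^2$, both $\|k_1\|_{L^3(\Sigma)}$ and
$\|k_2\circ Z^{-1}\|_{L^3(\Omega^D)}$ are at most $CM\tau^{2/3}$. By \eqref{G} and
\eqref{GD},
\[
|\nabla Gk_1|+|\nabla G_Dk_2|\le CM\tau^{2/3}m .
\]
Combining this with \eqref{compare} for $k=h_D+k_2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
\emph{Step 1. The height.} By \eqref{H}, \eqref{U} and \eqref{integrals},
\[
\|H_u-H_v\|\le C\lt\,\|u-v\|\qquad\text{for }\|u\|,\|v\|\le1 .
\]
Integrating $f=1+Z'+O(|p|)$ in \eqref{H}, and using $|Z|\le\tau^2$ on $t=-1$, we get
$H_0=H_D+O(\tau\lt)$. Also $0\le\theta_SH_D\le\tau|p|/m\le\tau$. Hence, on $B$,
\[
H_u=\theta_DH_D+O(\sqrt\tau\,\lt).
\]
So $H_u$ is bounded and $\cN$ is well defined on $B$. The function $\cN(u,g)$ is
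even and continuous, and it tends to $1-\beta-\omega/2=0$ at infinity.

\emph{Step 2. The error.} By \eqref{f}, Lemma~\ref{lem:split} applies with
$h=|f|^2$ and $h_S=h_D=1$. It gives
\begin{equation}\label{Kf}
m^{-1}\big(\beta+\omega K(|f|^2)\big)
=\theta_S\big(\beta+\tfrac\omega2\big)+\theta_D+O(\tau^{2/3})=1+O(\tau^{2/3}).
\end{equation}
Together with \eqref{ftop}, this shows that $\|\cN(0,0)\|\le C\tau^{2/3}$.

\emph{Step 3. The left side of \eqref{main}.} By Step~1, the map
$(u,g)\mapsto g(H_u-\theta_DH_D)$ has Lipschitz constant $O(\sqrt\tau\,\lt)$ on $B$.
The gradient of the scalar function $(a,b)\mapsto e^a\sqrt{1-2b}$ is
$(1,-1)+O(|a|+|b|)$ near the origin. In view of \eqref{ftop}, it follows that
\[
m^{-1}|f|\,e^u\sqrt{1-2gH_u}-(u-g\,\theta_DH_D)
\]
has Lipschitz constant $O(\sqrt\tau\,\lt)$ on $B$.

\emph{Step 4. The right side of \eqref{main}.} The bounded harmonic functions
$\Re U$ and $Pu$ agree on $t=0$ and differ by at most $2\|u\|$ on $t=-1$. By the
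maximum principle, $\lvert\Re U-Pu\rvert\le2|t|\,\|u\|$ in $\Sigma$. As
$|t|\,|p|\le\tau$, \eqref{f} gives
\[
|f|^2\Re U=\Re U+|p|^4Pu+O\big((|p|+|p|^3)\|u\|\big).
\]
By Lemma~\ref{lem:split}, the linear operator
\[
u\mapsto 2\omega m^{-1}K(|f|^2\Re U)-\theta_ST_Su-\theta_DT_Du
\]
therefore has norm $O(\tau^{2/3})$. Apart from terms independent of $(u,g)$, what is
left is
\[
\omega m^{-1}K\big(|f|^2(e^{2\Re U}-1-2\Re U)\big).
\]
Since $K$ preserves positivity, \eqref{U} and \eqref{Kf} show that this has
Lipschitz constant $O(\sqrt\tau)$ on $B$.
\end{proof}

\section{The linearized equation}\label{sec:linear}

In this section we construct an approximate right inverse of $L$.

\begin{proposition}\label{prop:linear}
There is a linear map $Q\colon X\to X\times\R$ such that
\[
\|Qh\|\le C\|h\|,\qquad \|LQh-h\|\le C\tau^{1/3}\|h\| .
\]
For fixed $h$, $Qh$ depends continuously on $\tau>0$.
\end{proposition}

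We solve the equations of the strip and of the disk separately, with the same
right-hand side, and then average the two solutions.

\subsection{The strip}
The operator $T_S\colon X\to X$ does not depend on $\tau$. By \eqref{U} and the
positivity of $K$, its norm is at most $2\omega K1=\omega<1$. So for $h\in X$ there
is a unique $a\in X$ with
\begin{equation}\label{a}
a-T_Sa=h,\qquad \|a\|\le\frac{\|h\|}{1-\omega}.
\end{equation}
From \eqref{G} and \eqref{U} we also have
\begin{equation}\label{TS}
\|T_Sv\|\le C\|v\|_{L^3(\R)} .
\end{equation}

\subsection{The disk}
Write $Z(s)=iR(1+e^{i\phi})$. This identifies the even continuous functions of $s$
that have a limit at infinity with the even continuous functions of the angle
$\phi$. We have $H_D=R(1+\cos\phi)$.

Use polar coordinates $(r,\phi)$ about the center of $\Omega^D$. The harmonic
extension of $\cos n\phi$ is $(r/R)^n\cos n\phi$, and its Green potential is
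$\frac{R^2-r^2}{4(n+1)}(r/R)^n\cos n\phi$. As $\omega R=2$, we obtain
\[
T_D\cos n\phi=\frac{2}{n+1}\cos n\phi,\qquad n\ge0 .
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{TD}
\|T_Dv\|\le C\|v\|_{L^2(d\phi)} .
\end{equation}
The operator $I-T_D$ misses only the mode $n=1$, which gravity supplies. For
$h=\sum_{n\ge0}h_n\cos n\phi$ in $X$, put
\[
g=-\frac{h_1}{R},\qquad b=h_1-h_0+\sum_{n\ge2}\frac{n+1}{n-1}\,h_n\cos n\phi .
\]
The Fourier coefficients of $b-h$ have absolute sum at most $C\|h\|_{L^2(d\phi)}$.
Hence $b$ is continuous, and
\begin{equation}\label{b}
b-T_Db-gH_D=h,\qquad \|b\|+|g|\le C\|h\| .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:linear}}
Define $Qh=(u,g)$ with
\[
u=\theta_Sa+\theta_Db .
\]
Then $u\in X$ because $\theta_D\in X$, and $\|Qh\|\le C\|h\|$. Since
$u-a=\theta_D(b-a)$ and $u-b=\theta_S(a-b)$, equations \eqref{a} and \eqref{b} give
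\begin{align*}
LQh&=\theta_S(a-T_Su)+\theta_D(b-T_Du-gH_D)\\
&=h-\theta_S\,T_S\big(\theta_D(b-a)\big)-\theta_D\,T_D\big(\theta_S(a-b)\big).
\end{align*}
Now $\theta_D\le\tau^2/(\tau^2+s^2)$ and $\theta_S=\tau^2/(\tau^2+|Z|^2)$, so that
\[
\|\theta_D\|_{L^3(\R)}\le C\tau^{1/3},\qquad
\|\theta_S\|_{L^2(d\phi)}\le C\tau^{1/2}.
\]
The bound on $LQh-h$ follows from \eqref{TS} and \eqref{TD}. Finally, $\tau$ enters
$Q$ only through $\theta_S$, $\theta_D$ and the identification $s\leftrightarrow\phi$.
Continuity in $\tau$ therefore follows from the uniform continuity of continuous
functions on the circle. \qed

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\subsection{Solving problem (\ref{main})}
We look for a solution $(u,g)=Qh$, where $h$ is a fixed point of
\[
\Phi_\tau(h)=h-\cN(Qh)=(I-LQ)h-(\cN-L)(Qh).
\]
Choose $c>0$, independent of $\tau$, so that $Q$ maps the ball
$\{\|h\|\le c\sqrt\tau\}$ into $B$. By Propositions~\ref{prop:error} and
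\ref{prop:linear}, for small $\tau$ the map $\Phi_\tau$ has Lipschitz constant at most
$\frac12$ on this ball, and $\|\Phi_\tau(0)\|\le C\tau^{2/3}$. So it has a unique fixed
point $h(\tau)$ there, and $\|h(\tau)\|\le C\tau^{2/3}$. We obtain a solution of
\eqref{main} with
\begin{equation}\label{size}
\|u\|+|g|\le C\tau^{2/3},
\end{equation}
and Proposition~\ref{prop:reduction} applies to it.

The function $g=g(\tau)$ is continuous. Indeed, $h(\tau)$ lies in the interior of
the ball, and $\Phi_\tau(h)$ is continuous in $\tau$ for fixed $h$. Hence
\[
\|h(\tau')-h(\tau)\|\le2\,\|\Phi_{\tau'}(h(\tau))-\Phi_\tau(h(\tau))\|\to0
\qquad\text{as }\tau'\to\tau .
\]

\subsection{Expansions of the solution}
Let
\[
\eta=\tau^{2/3}\lt .
\]
By \eqref{U} and \eqref{size}, $|U|\le C\eta$ for $t\le-\tau^{15}$. By \eqref{crude},
$U$ varies by at most $C\tau$ along a vertical segment of length $\tau^{15}$. Thus
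$|U|\le C\eta$ on all of $\overline\Sigma$, and \eqref{f} gives
\begin{equation}\label{zprime}
z'=(1+p)^2\,(1+O(\eta))\qquad\text{in }\overline\Sigma .
\end{equation}
Next we apply Lemma~\ref{lem:split} to $h=|z'|^2$, with $h_S=h_D=e^{2\Re U}$ extended
by $1$ below $\Sigma$. Since $e^{2\Re U}=1+O(\tau^{2/3})$, the bounds \eqref{G} and
\eqref{GD} let us replace $h_S$ and $h_D$ by $1$ in the conclusion. With $\psi_0$ as
in \eqref{psi0}, we get
\begin{equation}\label{gradpsi}
|\nabla(\psi-\psi_0)|\le C\eta\,m\ \text{ in }\overline\Sigma,\qquad
\psi=\psi_0=0\ \text{ on }t=0 .
\end{equation}
All the remaining information comes from integrating \eqref{zprime} and
\eqref{gradpsi}.

\emph{The strip and the disk.} On the bed, $z(s-i)+i$ is real and equals
$s(1+O(\eta))$. We integrate $z'=1+Z'+O(|p|+\eta m)$ upward from the bed, and
\eqref{gradpsi} downward from the surface. By \eqref{integrals},
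\begin{equation}\label{outer}
z=\zeta+Z+O\big(\eta(1+|s|)\big),\qquad \Im z=t+\Im Z+O(\eta),\qquad
\psi=\psi_0+O(\eta).
\end{equation}

\emph{The neck.} The point $w=0$ is $\zeta=i\sigma-i\tau$. Its image has the form
$z=id$ with $d$ real, and $d=O(\eta)$ by \eqref{outer}. Let
\[
\Sigma_1=\overline\Sigma\cap\{|\zeta-i\sigma|\le1\}.
\]
By \eqref{w}, if $w$ corresponds to a point of $\Sigma_1$, then so does every point of
the path $0\to iw_2\to w$. Also
\begin{equation}\label{dzdw}
\frac{dz}{dw}=\varepsilon(1+\cos w)(1+O(\eta))
=\varepsilon F'(w)+O(\varepsilon\eta\cosh w_2).
\end{equation}
We integrate along this path, noting that $\Re z=\Re F=0$ on its first leg. In
$\Sigma_1$ we find
\begin{equation}\label{inner}
\frac{z-id}{\varepsilon}=F(w)+O(\eta\cosh w_2),\qquad
\frac{\Re z}{\varepsilon}=w_1+\sin w_1\cosh w_2+O(\eta|w_1|\cosh w_2).
\end{equation}
Now fix $M>0$ and consider the region $|w_2|\le M$. There $m$ is bounded and
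$d\zeta/dw=O(\tau)$, with constants depending on $M$. For small $\tau$, each segment
$w_2=\text{const}$ in this region ends on $t=0$. So by \eqref{gradpsi},
$\psi-\psi_0$ and its gradient in $w$ are $O(\tau\eta)$. The last three terms in
\eqref{psi0} and their gradients in $w$ are $O(\tau^2)$. Hence
\begin{equation}\label{innerpsi}
\varepsilon^{-1}\psi-\Re\cos w\to0\quad\text{uniformly on }|w_2|\le M,
\text{ together with its gradient in }w .
\end{equation}

\subsection{Avoiding self-intersection}
We first show that $z$ is injective on the half-strip $\overline\Sigma\cap\{s\ge0\}$.
There $-|p|\le\Im p\le0$, while \eqref{p} gives
\[
\Re(1+p)\ge1+\tfrac14\omega\tau|p|^2\ge\sqrt{\omega\tau}\,|p| .
\]
Thus $-\frac\pi2+\arctan\sqrt{\omega\tau}\le\arg(1+p)\le0$, and by \eqref{zprime}
\[
-\pi+2\arctan\sqrt{\omega\tau}-C\eta\le\arg z'\le C\eta .
\]
Since $\eta=o(\sqrt\tau)$, this interval has length less than $\pi$. So $z'$ takes its
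values in an open half-plane whose boundary passes through $0$. The half-strip is
convex, and therefore
\[
z(\zeta_2)-z(\zeta_1)=(\zeta_2-\zeta_1)\int_0^1z'\big(\zeta_1+r(\zeta_2-\zeta_1)\big)\,dr
\ne0\qquad\text{for }\zeta_1\ne\zeta_2 .
\]
This is the classical argument of Noshiro and Warschawski.

Next we show that $\Re z>0$ when $s>0$. In $\Sigma_1$ this follows from the second
formula in \eqref{inner}, because $\sin w_1\ge2w_1/\pi$. Outside $\Sigma_1$ we have
$|p|\le\tau$, so $\partial_s\Re z=\Re z'>0$. Moving to the left from such a point, we
reach either $\Sigma_1$ or the axis $s=0$, where $\Re z=0$. This proves the claim.

By the symmetry $z(-\bar\zeta)=-\overline{z(\zeta)}$, the map $z$ is injective on
$\overline\Sigma$. Proposition~\ref{prop:reduction} now provides a solution
$(\Omega,\Psi)$ of \eqref{problem} with $g=g(\tau)$, whose sign we have yet to
determine.

\subsection{The balance of forces}\label{sec:force}
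The weight of the disk must be carried by the flux of momentum through the neck. To
express this, let $V=\partial_{x_1}\Psi-i\partial_{x_2}\Psi=2\partial_z\Psi$ and
consider the one-form
\[
\alpha=V^2\,dz+(1-2gx_2-2\omega\Psi)\,d\bar z,\qquad z=x_1+ix_2 .
\]
Since $\partial_{\bar z}V=-\omega/2$, we have $d\alpha=2g\,dx_1\wedge dx_2$. Along
$\mathcal S$ we have $\Re(V\,dz)=d\Psi=0$. Hence
$V^2\,dz=-|V|^2\,d\bar z=-(1-2gx_2)\,d\bar z$ there, and $\alpha$ vanishes along
$\mathcal S$.

Let $\Omega^+=z(\Sigma\cap\{|p|>1\})$. It is bounded by a part of $\mathcal S$ and by
the arc $\Gamma$ on which $w$ is real and $|w|\le\arccos(\sigma/\tau)$. With $\Gamma$
oriented by increasing $w$, Stokes' theorem gives
\[
2g\,|\Omega^+|=\int_\Gamma\alpha .
\]
By \eqref{zprime} and bounded convergence,
\[
|\Omega^+|=(1+O(\eta))\int_{\Omega^D\setminus B_\tau(0)}
\Big|1+\frac{i\tau}{Z}\Big|^4\,dA(Z)\longrightarrow\pi R^2 .
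\]
On $\Gamma$, \eqref{dzdw} and \eqref{innerpsi} give $V=-\sin w/(1+\cos w)+o(1)$, while
$gx_2$ and $\Psi$ are $o(1)$. Therefore
\[
\frac1\varepsilon\int_\Gamma\alpha\longrightarrow
\int_{-\pi/2}^{\pi/2}\Big(\frac{\sin^2w}{1+\cos w}+1+\cos w\Big)\,dw=2\pi .
\]
We conclude that
\[
g(\tau)=\frac{\varepsilon}{R^2}\,(1+o(1))\qquad\text{as }\tau\to0 .
\]
As $g(\tau)$ is continuous, every sufficiently small $g>0$ equals $g(\tau)$ for some
$\tau$, with $\varepsilon=2\tau=R^2g\,(1+o(1))$. We let $(\Omega_g,\Psi_g)$ be the
corresponding solution.

\subsection{Passing to the limit}
We begin with (i). For $\zeta\in\overline\Sigma$, let $x_*=Z(\zeta)$ if $|p|>1$, and
$x_*=\Re z(\zeta)+it$ if $|p|\le1$. In the first case $|\zeta|\le2\tau$, and in the
second $|Z|\le\tau$. In both cases $x_*\in\overline{\Omega_*}$, and \eqref{outer} gives
\[
z(\zeta)=x_*+O(\eta),\qquad \psi(\zeta)=\Psi_*(x_*)+O(\eta).
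\]
Moreover $x_*\in\partial\Omega_*$ when $\zeta\in\partial\Sigma$.

Conversely, these points $x_*$ cover $\overline{\Omega_*}$ and $\partial\Omega_*$ up to
a distance $O(\eta)$. Indeed, $Z$ maps $\overline\Sigma\cap\{|p|>1\}$ onto
$\overline{\Omega^D}\cap\{|x|>\tau\}$. For each $t$, the function
$s\mapsto\Re z(s+it)$ on $|s|\ge\tau$ takes every value outside an interval of length
$O(\eta)$. This proves the Hausdorff convergence.

Since $\Psi_*$ is Lipschitz on $\{x_2\ge-1\}$, we also get $\Psi_g=\Psi_*+O(\eta)$ on
$\overline{\Omega_g}$. A point of $\overline{\Omega_*}\setminus\overline{\Omega_g}$
lies within $O(\eta)$ of $\overline{\Omega_g}$, hence of $\mathcal S$, where
$\Psi_g=0$. So $\Psi_*=O(\eta)$ at such a point, and (i) follows.

For (ii), fix $\rho>0$. Outside $\Sigma_1$ we have $|z|\ge\frac12$ by \eqref{outer}.
In $\Sigma_1$ we use \eqref{inner} and $|F(w)|\ge\sinh|w_2|-|w|$. Together these show
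that there is $M=M(\rho)$ such that, for small $\tau$, each of the inequalities
$|z-id|\le\rho\varepsilon$ and $|F(w)|\le\rho$ forces $|w_2|\le M$. By \eqref{w}, the
corresponding part of $\overline\Sigma$ is
\[
|w_2|\le M,\qquad |w_1|\le\arccos\big(\tfrac14\omega\tau e^{w_2}\big).
\]
This set converges to the rectangle $|w_2|\le M$, $|w_1|\le\pi/2$, and its lateral
sides correspond to $\mathcal S$. On it, $(z-id)/\varepsilon-F(w)$ and
$\psi/\varepsilon-\psi^H(F(w))$ tend to zero uniformly, by \eqref{inner} and
\eqref{innerpsi}. This gives the local convergence of the rescaled domains and of
their boundaries. The convergence of the stream functions follows as in (i), using
the continuity of $\psi^H$. The proof of Theorem~\ref{thm} is complete. \qed

\begin{remark}\label{rem:smooth}
Away from the origin, the convergence in (i) holds with all derivatives. Fix $r>0$,
and use $\zeta$ as the coordinate where $|\zeta|\ge r$ and $Z$ where $|Z|\ge r$. In
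either coordinate the derivative of $z$ tends uniformly to $1$ by \eqref{zprime},
and $\psi$ tends in $C^1$ to $\Psi^S$ or $\Psi^D$ by \eqref{gradpsi}. The relations
$-\Delta\psi=\omega|z'|^2$ in the interior, and $\psi=0$ and
$|\nabla\psi|=|z'|\sqrt{1-2g\Im z}$ on the surface, have the same form in every
conformal coordinate. So the local version of the regularity argument in
Proposition~\ref{prop:reduction} bounds all derivatives of $z$ and $\psi$ on slightly
smaller sets, uniformly in $\tau$. Interpolation gives the claim.
\end{remark}

\end{document}
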